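# A behavioral approach to robust stabilization with a full real uncertainty block

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic output feedback for linear plants that depend on an unknown constant real matrix of bounded spectral norm. This is the synthesis problem for the real stability radius. Exact convex solutions are known if the matrix may be complex, or if it has a single row or column. We treat real matrices of arbitrary size. The closed loop is represented by its behavior at the uncertainty ports, and the uncertainty by a quadratic matrix inequality (QMI). The indefinite form in this QMI defines geodesics between behaviors. We prove that any two robustly stabilizing controllers are joined by a geodesic of robustly stabilizing controllers, along which a measure of robustness is convex. This leads to a global design method. For regular plants with strictly proper closed loops, suppose that some linear time-invariant controller achieves the worst-case decay rate $1/(1+2\delta)$. Then the method finds a robustly stabilizing controller using convex programs whose number and size are polynomial in the dimensions and in $1/\delta$.

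## I. Introduction

The real stability radius of a feedback loop is the smallest spectral norm of a real perturbation matrix that destabilizes it [2]. For a given loop it can be computed by the formula of Qiu et al. [3]. The corresponding design problem asks for a controller that achieves a prescribed radius. It is also known as $\mu$-synthesis with one full real block.

There are two classical routes to convex design conditions. The first replaces the real ball of perturbations by the complex ball or, equivalently, requires a common quadratic Lyapunov function. This gives $H_\infty$ control [4], [5], which rejects some plants that can be robustly stabilized. The second is exact, but requires a scalar perturbation [6] or one with a single row or column [7]. For larger blocks, the available methods rely on upper bounds or local optimization [8]–[10]. To our knowledge, it has remained open whether this case can be solved globally, and even whether its solution set is connected.

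The purpose of this paper is to answer both questions affirmatively. Our formulation resembles the one that van Waarde, Eising, Camlibel and Trentelman [1] developed for data-driven control. They work with the behavior of the closed loop instead of a state, describe the uncertainty by a QMI, project and dualize QMIs, and remove the uncertainty with a multiplier. In [1] these steps are applied to a common quadratic Lyapunov function. We apply a QMI of the same kind to the real and imaginary parts of a single exponential trajectory. This produces a Hermitian form, which is all that a quadratic design uses, together with a complex bilinear form. The bilinear form is holomorphic, so it can be used to interpolate between controllers without destroying causality.

### Contributions of the paper

1. We show that the set of frequency response values compatible with robust stability is geodesically convex, and we construct a convex barrier function on it (Theorems 5 and 8).
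2. We deduce that the set of robustly stabilizing output feedback controllers is geodesically convex and contractible, and that every local minimizer of the worst-case barrier is global (Theorem 9).
3. We reduce the design problem to polynomially many finite-dimensional convex programs (Theorem 12 and Corollary 13).

### Related work

The closest result is the convex parameterization of Rantzer and Megretski [7]. It covers general convex sets of real parameters, but only if they enter with rank one. Connectedness of controller sets under an $H_\infty$ constraint was studied in [11]. Later work in the line of [1], such as [12], [13], retains the common quadratic Lyapunov function. With many real blocks, analysis is already NP-hard [14], and so is static output feedback [15], [16]. We consider one block and leave the controller order free.

The inequality in Lemma 1 underlies the analysis results of [3], [17] and is not new. The geodesics that we use are the standard ones of a complexified symmetric space. They were suggested by the crown domains of Akhiezer and Gindikin [18], whose defining condition appears in Section IX, and by the convexity properties studied in [19]. No result from that theory is needed.

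### Notation

We write $|x|$ for the Euclidean norm, $\|M\|$ for the spectral norm, $M^\top$ for the transpose without conjugation, and $M^*$ for the conjugate transpose. The closed disc $|\lambda|\le R$ is denoted by $\mathbb D_R$. The space $\mathcal H_R$ consists of the matrix functions with real Taylor coefficients that are holomorphic near $\mathbb D_R$, with norm $\|T\|_R=\max_{\mathbb D_R}\|T(\lambda)\|$. By $\mathrm{poly}(\cdot)$ we mean a polynomial bound whose degree and coefficients are absolute constants.

## II. Systems with a real uncertainty block

Consider a discrete-time linear plant with a control input and a measured output. It has a further input $x_1$ of dimension $p$ and a further output $x_2$ of dimension $r$. These are connected by $x_1=\Delta x_2$, where $\Delta$ is an unknown element of
$$\mathbf\Delta:=\{\Delta\in\mathbb R^{p\times r}\mid I-\Delta^\top\Delta\ge0\}.$$
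Other radii are obtained by scaling. The autoregressive systems of [1] are an instance, because under the rank assumption made there the compatible coefficient matrices form an affine image of such a ball.

We write transfer matrices in the delay variable $\lambda=1/z$. By the Youla parameterization [4], the nominally stabilizing controllers yield exactly the transfer matrices
$$T_Q=T_1+T_2QT_3$$
from $x_1$ to $x_2$. Here $T_1,T_2,T_3\in\mathcal H_1$ are fixed and rational, and $Q\in\mathcal H_1$ is rational and free. Define
$$\Xi:=\{M\in\mathbb C^{r\times p}\mid \det(I-\Delta M)\ne0\ \text{ for all }\Delta\in\mathbf\Delta\}.$$
If $T_1,T_2,T_3\in\mathcal H_R$, define
$$\mathcal Q_R:=\{Q\in\mathcal H_R\mid T_Q(\lambda)\in\Xi\ \text{ for all }\lambda\in\mathbb D_R\}.$$
The rational elements of $\mathcal Q_1$ are the robustly stabilizing controllers. If the parameterization is built from a controller with nominal poles in $|z|<1/R$, then the rational elements of $\mathcal Q_R$ are the controllers that keep all poles in that disc for every $\Delta$. Admitting irrational $Q$ is harmless, since $\Xi$ is open and Taylor polynomials converge uniformly. Note that $\Xi$ is not convex. For $p=r=1$ it is the plane with the rays $(-\infty,-1]$ and $[1,\infty)$ removed.

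Put $n:=p+r$. The *behavior* of $M$ is the subspace
$$\mathcal V(M):=\operatorname{im}\operatorname{col}(I,M)\subseteq\mathbb C^n.$$
For $M=T_Q(\lambda)$, it consists of the amplitudes $x=\operatorname{col}(x_1,x_2)$ of the exponential trajectories at the ports. The *gain* of $M\in\Xi$ is
$$\gamma(M):=\max_{\Delta\in\mathbf\Delta}\|\operatorname{col}(I,M)(I-\Delta M)^{-1}\|.$$
Equivalently, it is the least $\gamma$ such that
$$|x|\le\gamma\,|x_1-\Delta x_2|\quad\text{for all }x\in\mathcal V(M),\ \Delta\in\mathbf\Delta. \tag{1}$$
Any $p$-dimensional subspace that satisfies such an inequality is the behavior of an element of $\Xi$. We will use three elementary facts.

- **(G1)** We have $1\le\|\operatorname{col}(I,M)\|\le\gamma(M)$, and $\gamma(sM)\le\gamma(M)$ for $0\le s\le1$. In particular, $\Xi$ is connected.
- **(G2)** The gains of $M^\top$ and $\operatorname{diag}(M,0)$ are at most $3\gamma(M)$. The first bound follows from $(I-M\Delta)^{-1}=I+M(I-\Delta M)^{-1}\Delta$, and the second from block triangular inversion.
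- **(G3)** If $\gamma(M)\le\gamma$ and $\|k-I\|\le1/(4\gamma)$, then $k\mathcal V(M)=\mathcal V(M')$ with $\gamma(M')\le2\gamma$. Indeed, (1) gives $|[I\ \ {-\Delta}]kx|\ge(1-\sqrt2/4)|x|/\gamma$, while $|kx|\le5|x|/4$.

## III. Quadratic forms on the behavior

In this section we project the QMI that defines $\mathbf\Delta$ onto the behavior. Let $J:=\operatorname{diag}(I_p,-I_r)$ and
$$B(x,y):=x^\top Jy,\qquad H(x,y):=x^*Jy=B(\bar x,y).$$
We abbreviate $B(x):=B(x,x)$ and $H(x):=H(x,x)$, and we call $x$ *isotropic* if $B(x)=0$. The words *skew* and *isometry*, and the symbol $\perp$, always refer to $B$. For example, $\mathcal V(M)^\perp=\operatorname{im}\operatorname{col}(M^\top,I)$. For vectors $a,b$ we define the skew map
$$(a\wedge b)x:=aB(b,x)-bB(a,x).$$
The same notation is used for other diagonal matrices $J$ with entries $\pm1$.

Recall that real matrices $U,W$ satisfy $U=\Delta W$ for some real contraction $\Delta$ if and only if $U^\top U\le W^\top W$ [20]. This is a basic case of the projection property of QMIs used in [1].

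**Lemma 1.** *For a $p$-dimensional subspace $\mathcal V\subseteq\mathbb C^n$, the following are equivalent:*

1. *$\mathcal V=\mathcal V(M)$ for some $M\in\Xi$.*
2. *$H(x)+|B(x)|>0$ for all nonzero $x\in\mathcal V$.*
3. *$H(y)-|B(y)|<0$ for all nonzero $y\in\mathcal V^\perp$.*

*Proof.* Let $X=[\operatorname{Re}x\ \ \operatorname{Im}x]$. The eigenvalues of $X^\top JX$ are $(H(x)\pm|B(x)|)/2$. Moreover, $x_1=\Delta x_2$ for some $\Delta\in\mathbf\Delta$ if and only if $X^\top JX\le0$. Hence 2) says that $\mathcal V\cap\ker[I\ \ {-\Delta}]=\{0\}$ for all $\Delta\in\mathbf\Delta$, which is 1). In the same way, 3) says that $\mathcal V^\perp=\operatorname{im}\operatorname{col}(M^\top,I)$ for some $M$ with $\det(I-\Delta^\top M^\top)\neq0$ for all $\Delta\in\mathbf\Delta$. This is again 1). ∎

For $M\in\Xi$, let $m(M)$ be the minimum of $H(x)+|B(x)|$ over the unit vectors of $\mathcal V(M)$.

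**Lemma 2.** *Let $M\in\Xi$ and $\gamma=\gamma(M)$. Then*
$$\gamma^{-2}\le m(M)\le3/\gamma .$$
*Moreover, $\mathbb C^n=\mathcal V(M)\oplus\mathcal V(M)^\perp$. The projector $P$ onto $\mathcal V(M)$ along $\mathcal V(M)^\perp$ satisfies $\|P\|,\|I-P\|\le36\gamma^2$.*

*Proof.* Let $x$ attain $m=m(M)$, and partition $X=\operatorname{col}(U,W)$. Then $U^\top U\le W^\top W+(m/2)I$. Hence $U=\Delta W+\sqrt{m/2}\,\Delta'$ for real contractions $\Delta,\Delta'$. Thus $|x_1-\Delta x_2|\le\sqrt m$, and (1) gives the lower bound.

Next, choose a unit vector $x$ and a matrix $\Delta$ that attain (1), with the phase of $x$ such that $B(x)\ge0$. Then $|\operatorname{Re}x_1|\le|\operatorname{Re}x_2|+1/\gamma$, and therefore
$$H(x)+|B(x)|=2(|\operatorname{Re}x_1|^2-|\operatorname{Re}x_2|^2)\le2\sqrt2/\gamma .$$

Finally, let $x\in\mathcal V(M)$, $y\in\mathcal V(M)^\perp$ and $s=x+y$. We have $B(x)=B(x,s)$, $B(y)=B(y,s)$ and $H(x)-H(y)=\operatorname{Re}H(x-y,s)$. The lower bound for $M$ and $M^\top$, together with (G2), gives
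$$\frac{|x|^2+|y|^2}{9\gamma^2}\le H(x)+|B(x)|-H(y)+|B(y)|\le2(|x|+|y|)|s|.$$
Hence $|x|+|y|\le36\gamma^2|s|$. ∎

In particular, $I-M^\top M$ is invertible on $\Xi$, and $P$ depends holomorphically on $M$.

## IV. Geodesics

A *generator at $M\in\Xi$* is a skew matrix $A$ that maps $\mathcal V(M)$ into $\mathcal V(M)^\perp$ and $\mathcal V(M)^\perp$ into $\mathcal V(M)$. By skewness it is determined by its restriction to $\mathcal V(M)$, and hence by
$$V=[-M\ \ I]\,A\,\operatorname{col}(I,M). \tag{2}$$
Every $V\in\mathbb C^{r\times p}$ occurs. Its generator is
$$A(M,V):=Z-JZ^\top J,\qquad Z:=(I-P)\begin{bmatrix}0&0\\V&0\end{bmatrix}P .$$
This expression is holomorphic in $M$ and linear in $V$. With $\gamma=\gamma(M)$, we have
$$\|V\|\le\gamma^2\|A\|,\qquad\|A\|\le\mathrm{poly}(\gamma)\|V\|. \tag{3}$$

**Definition 3.** A curve $M:[0,1]\to\Xi$ is a *geodesic* if $\mathcal V(M(t))=e^{tA}\mathcal V(M(0))$ for some generator $A$ at $M(0)$.

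Since $e^{tA}$ is an isometry that commutes with $A$, the matrix $A$ is a generator at every $M(t)$, and (2) then gives $\dot M(t)$. An isometry $k$ maps a geodesic to a geodesic with generator $kAk^{-1}$, provided that the image stays in $\Xi$.

To obtain a differential equation, write $X(t)=e^{tA}\operatorname{col}(I,M(0))=\operatorname{col}(I,M(t))Y(t)$. The columns of $\ddot X$ lie in $\mathcal V(M(t))$, and those of $\dot X$ lie in $\mathcal V(M(t))^\perp$. This means that $\ddot MY+2\dot M\dot Y=0$ and $(I-M^\top M)\dot Y=M^\top\dot MY$. Hence
$$\ddot M=\dot M\,\Gamma(M)\,\dot M,\qquad\Gamma(M):=-2(I-M^\top M)^{-1}M^\top. \tag{4}$$

The next lemma is the source of all convexity in this paper. Its proof applies one multiplier to a behavior and to its dual.

**Lemma 4.** *Let $\mathcal W$ be a subspace with $\mathcal W\cap\mathcal W^\perp=\{0\}$. Assume that $H\ge0$ on the isotropic vectors of $\mathcal W$, and $H\le0$ on the isotropic vectors of $\mathcal W^\perp$. Let $A$ be skew, with $A\mathcal W\subseteq\mathcal W^\perp$ and $A\mathcal W^\perp\subseteq\mathcal W$. Let $x\in\mathcal W$ satisfy $B(x)=H(x)=0$, and assume that $x$ is not a complex multiple of a real vector. Put $\varphi(t)=H(e^{tA}x)$. If $\varphi'(0)=0$, then $\varphi''(0)\le0$.*

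*Proof.* The vector $x$ minimizes $H$ on the isotropic cone of $\mathcal W$. This cone is smooth at $x$, with complex tangent space $\{v\in\mathcal W\mid B(x,v)=0\}$. Hence there is a multiplier $\kappa$ such that $H(x,v)=\kappa B(x,v)$ for all $v\in\mathcal W$. After multiplying $x$ by a phase, we may assume that $\kappa$ is real. Define
$$y:=\bar x-\kappa x .$$
Then $y\in\mathcal W^\perp$, $y\ne0$ and $B(y)=0$. Moreover, $\bar y=(1-\kappa^2)x-\kappa y$, so that
$$H(y,w)=-\kappa B(y,w)\quad\text{for all }w\in\mathcal W^\perp .$$
In particular, $H(y)=0$.

Let $w=Ax$. Since $A^2x\in\mathcal W$ and $B(x,A^2x)=-B(w)$, we obtain
$$\varphi'(0)=2\operatorname{Re}B(y,w),\qquad\varphi''(0)=2\big(H(w)-\kappa\operatorname{Re}B(w)\big).$$
It therefore suffices to prove that $H(w)-\kappa\operatorname{Re}B(w)\le0$ for every $w\in\mathcal W^\perp$ with $B(y,w)=i\beta$ and $\beta$ real. By continuity, we may assume that $\beta\ne0$. Put $s=-B(w)/(2i\beta)$. Then $w+sy$ is an isotropic vector of $\mathcal W^\perp$, and so
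$$0\ge H(w+sy)=H(w)+2\operatorname{Re}\big(\bar s\,(-\kappa i\beta)\big)=H(w)-\kappa\operatorname{Re}B(w).\qquad∎$$

## V. A convex measure of robustness

In this section we construct a function that is convex along geodesics and polynomially equivalent to the gain. For $z=(x,\xi,\eta)\in\mathbb C^n\times\mathbb C\times\mathbb C$ and a nonzero real isotropic vector $\ell\in\mathbb R^n$, put
$$H_0(z):=H(x)+|\xi|^2+|\eta|^2,\qquad E_\ell(z):=\operatorname{Im}\big(\overline{B(\ell,x)}\,\xi\big).$$
For $M\in\Xi$, define the cone
$$\mathcal C(M):=\{z\neq0\mid x\in\mathcal V(M),\ B(x)+\xi^2+\eta^2=0\}.$$
On this cone, $H_0(z)\ge H(x)+|B(x)|\ge m(M)|x|^2$. Since also $|z|^2\le H_0(z)+2|x|^2$, Lemma 2 gives
$$|z|^2\le3\gamma(M)^2H_0(z)\quad\text{for }z\in\mathcal C(M). \tag{5}$$
We can thus define
$$F_\ell(M):=\max_{z\in\mathcal C(M)}\frac{E_\ell(z)}{H_0(z)},\qquad F(M):=\max_{\ell\in\mathcal L}F_\ell(M).$$
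Here $\mathcal L:=\{\mathbf e_i\pm\mathbf e_j\mid i\le p<j\}$, where the $\mathbf e_i$ are the standard basis vectors. Lemma 1 shows that $\ell\notin\mathcal V(M)^\perp$, so $F_\ell(M)>0$. We claim that
$$F(M)\le3\gamma(M)^2,\qquad\gamma(M)\le27nF(M)^2. \tag{6}$$

The first inequality follows from (5), and it holds for every $F_\ell$ with $|\ell|=\sqrt2$. For the second, take a unit vector $x$ that attains $m=m(M)$, and take $\ell\in\mathcal L$ with $|B(\ell,x)|\ge1/\sqrt n$. Choose $\xi$ of modulus $\sqrt m$ such that $E_\ell(z)\ge\sqrt{m/n}$, and choose $\eta$ such that $z\in\mathcal C(M)$. Then $H_0(z)\le3m$. Hence $F(M)^2\ge1/(9nm)\ge\gamma(M)/(27n)$.

**Theorem 5.** *For every nonzero real isotropic $\ell$, the function $\log F_\ell$ is convex along every geodesic. Consequently, so is $\log F$.*

*Proof.* Let $A$ be the generator and put $g(t)=\log F_\ell(M(t))$. The map $(x,\xi,\eta)\mapsto(e^{tA}x,\xi,\eta)$ sends $\mathcal C(M(0))$ onto $\mathcal C(M(t))$, so $g$ is continuous. Suppose that $g$ is not convex. Subtract a chord and a small concave parabola from $g$, and take an interior maximum. After shifting that point to $t=0$, we have
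$$g(t)\le g(0)-st-\epsilon t^2\quad\text{near }t=0, \tag{7}$$
for some $s\in\mathbb R$ and $\epsilon>0$. Put $\tau=e^{-g(0)}$.

We will apply Lemma 4 in a larger space. Use coordinates $(x,\xi,\omega,\eta)$ and the matrix $\operatorname{diag}(J,1,-1,1)$. Identify $(x,\xi,\eta)$ with $(x,\xi,0,\eta)$, and define
$$\hat{\mathcal V}:=\mathcal V(M(0))\times\mathbb C\times\{0\}\times\mathbb C .$$
The nonzero isotropic vectors of $\hat{\mathcal V}$ form $\mathcal C(M(0))$, and $H=H_0$ on $\hat{\mathcal V}$.

Let $\ell'=(0,1,-1,0)$ and $N=\ell\wedge\ell'$. Then $N$ is real and $N^2=0$. Hence $h_\sigma:=I+i\sigma N/4$ is an isometry for every real $\sigma$. Moreover, $H(h_\sigma z)=H(z,h_\sigma^2z)$, which gives
$$H(h_\sigma z)=H(z)-\sigma E(z),\qquad E(z):=\operatorname{Im}\big(\overline{B(\ell,z)}B(\ell',z)\big)=\operatorname{Im}\big(\overline{B(\ell,x)}(\xi+\omega)\big). \tag{8}$$

We first verify that $\mathcal W:=h_\tau\hat{\mathcal V}$ satisfies the sign conditions of Lemma 4. By the definition of $\tau$, we have $H\ge0$ on its isotropic vectors. Let $0\le\sigma<\tau$. Then $H(h_\sigma z)>0$ for all $z\in\mathcal C(M(0))$. Given any nonzero $z\in\hat{\mathcal V}$, replace $\eta$ by a square root of $\eta^2-B(z)$. The resulting vector $z'$ is isotropic, and
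$$H(h_\sigma z)+|B(z)|\ge H(h_\sigma z').$$
If $z'\ne0$, the right side is positive. If $z'=0$, the left side equals $2|\eta|^2>0$. So $h_\sigma\hat{\mathcal V}$, which has dimension $p+2$, satisfies condition 2) of Lemma 1. It therefore satisfies condition 3). Letting $\sigma\to\tau$, we find that $H\le0$ on the isotropic vectors of $\mathcal W^\perp$.

Now let $z$ attain $F_\ell(M(0))$. Then $H(h_\tau z)=B(h_\tau z)=0$ and $E(z)>0$. The map $h_\tau$ does not change $B(\ell,\cdot)$ or $B(\ell',\cdot)$, so $E(h_\tau z)=E(z)\neq0$. Hence $h_\tau z$ is not a multiple of a real vector.

Define $\hat A(x,\xi,\omega,\eta):=(Ax,s\omega,s\xi,0)$. This map is skew, and it sends $\hat{\mathcal V}$ and $\hat{\mathcal V}^\perp$ into each other. Put $z(t)=e^{t\hat A}z$. The motion in the coordinates $(\xi,\omega)$ preserves $H$ and multiplies $E$ by $e^{st}$. Therefore $H(z(t))>0$ and
$$E(z(t))\le e^{st+g(t)}H(z(t)).$$
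By (7) and (8),
$$\varphi(t):=H(h_\tau z(t))\ge(1-e^{-\epsilon t^2})H(z(t)),\qquad\varphi(0)=0 .$$
Thus $\varphi'(0)=0$ and $\varphi''(0)>0$. This contradicts Lemma 4, applied to $\mathcal W$, the vector $h_\tau z$ and the skew matrix $h_\tau\hat Ah_\tau^{-1}$. ∎

## VI. Existence and uniqueness of connecting geodesics

Theorem 5 concerns geodesics that are already known to lie in $\Xi$. We will now show that any two points are joined by exactly one of them. The first step is a bound on the speed.

We use the following *padding*. A geodesic $M(t)$ gives a geodesic $\operatorname{diag}(M(t),0)$ with one more row and column. Denote the two new basis vectors by $\mathbf e$ and $\mathbf f$, where $B(\mathbf e)=1$ and $B(\mathbf f)=-1$. The padded behavior is $\mathcal V(M(t))\oplus\mathbb C\mathbf e$, and the generator is extended by $A\mathbf e=A\mathbf f=0$.

**Lemma 6.** *If the endpoints of a geodesic have gain at most $\gamma$, then $\gamma(M(t))$, $\|A\|$ and $\|\dot M(t)\|$ are at most $\mathrm{poly}(n,\gamma)$.*

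*Proof.* Theorem 5 and (6) give $\gamma(M(t))\le243n\gamma^4$. By (3), it remains to bound $A$. We pad the geodesic, after which its gain is at most $\gamma_1:=729n\gamma^4$. Let $\mathcal V$ and $\tilde{\mathcal V}$ be the original and the padded behavior at $t=1/2$.

Fix unit vectors $v\in\mathcal V$ and $v'\in\mathcal V^\perp$, and put $K=v\wedge\mathbf e$ and $K'=v'\wedge\mathbf f$. The map $K$ preserves $\tilde{\mathcal V}$ and vanishes on $\tilde{\mathcal V}^\perp$. For $K'$ the roles are reversed. For complex $a,b$ of modulus at most $\varepsilon:=1/(32\gamma_1)$, consider the isometry
$$k=e^{aK+bK'}.$$
It fixes $\tilde{\mathcal V}$. By (G3), it maps the padded geodesic to a geodesic with the same midpoint and with gain at most $2\gamma_1$.

Take $\ell=\mathbf e+\mathbf f$. Along the image geodesic, $\log F_\ell$ is convex and at most $\log(12\gamma_1^2)$. At the midpoint it is at least $\log\frac12$, as the vector $(\mathbf e,i,0)$ shows. Its subgradients at the midpoint therefore have modulus at most $\beta:=2\log(24\gamma_1^2)$.

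Let $(x,\xi,\eta)$ attain $F_\ell$ at the midpoint. For $x'$ near $x$, put
$$\psi(x')=\log\frac{E_\ell(x',\xi,\eta)}{H_0(x',\xi,\eta)} .$$
The differential of $\psi$ at $x$, restricted to $\tilde{\mathcal V}^\perp$, has the form $w\mapsto\operatorname{Re}B(y,w)$ for some $y\in\tilde{\mathcal V}^\perp$. The function $t\mapsto\psi(e^{(t-1/2)kAk^{-1}}x)$ lies below $\log F_\ell$ on the image geodesic and touches it at $t=1/2$. Its derivative there is thus a subgradient. Consequently, the holomorphic function
$$\chi(a,b):=B(y,kAk^{-1}x)=B(e^{-bK'}y,Ae^{-aK}x)$$
satisfies $|\operatorname{Re}\chi|\le\beta$ for $|a|,|b|\le\varepsilon$. By Fourier expansion on the torus $|a|=|b|=\varepsilon$, its Taylor coefficient of $ab$ has modulus at most $2\beta/\varepsilon^2$. This coefficient equals
$$B(K'y,AKx)=B(\mathbf e,x)\,B(\mathbf f,y)\,B(v',Av).$$

To bound the first two factors from below, consider the real skew map $A_0=\mathbf f\wedge\mathbf e$. It satisfies $A_0\ell=\ell$, so $\psi(e^{tA_0}x)=\psi(x)-t$. Since $A_0x=B(\mathbf e,x)\mathbf f\in\tilde{\mathcal V}^\perp$, differentiation gives
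$$\operatorname{Re}\big(B(\mathbf e,x)B(\mathbf f,y)\big)=-1 .$$
Hence $|B(v',Av)|\le2\beta/\varepsilon^2$. As $v$ and $v'$ were arbitrary and $A$ is a generator, it follows that $\|A\|\le4\beta\varepsilon^{-2}\|P\|\|I-P\|$. Lemma 2 completes the proof. ∎

Let $\mathcal G$ be the set of initial data $(M(0),\dot M(0))$ of geodesics. This set is open. It is connected, because velocities can be scaled to zero and $\Xi$ is connected. The endpoint map
$$\pi:\mathcal G\to\Xi\times\Xi,\qquad(M(0),\dot M(0))\mapsto(M(0),M(1))$$
is holomorphic. It is also proper. Indeed, for endpoints in a compact set, Lemma 6 bounds the velocities and provides a common constant in (1), and (1) is preserved under limits.

We use the following result [21, Section 15.1]. A proper holomorphic map between connected open subsets of $\mathbb C^N$ is surjective and has finite fibers. All regular values have the same number of preimages, and critical values have fewer.

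**Lemma 7.** *If a geodesic has generator $A$ and $x\in\mathcal V(M(0))\cap\mathcal V(M(1))$, then $Ax=0$.*

*Proof.* Pad the geodesic and put $K=x\wedge\mathbf e$. The isometries $e^{aK}$ fix both endpoints. For small $a$, they map the padded geodesic to a geodesic with generator $e^{aK}Ae^{-aK}$. The fibers of the endpoint map are finite in every dimension, so this generator does not depend on $a$. Hence $KA=AK$, and $Ax=AK\mathbf e=KA\mathbf e=0$. ∎

**Theorem 8.** *Any $M_0,M_1\in\Xi$ are joined by a unique geodesic, which depends holomorphically on $(M_0,M_1)$. With $D=M_1-M_0$, it has the form*
$$M(t)=M_0+tD+D\,\Omega_t(M_0,M_1)\,D. \tag{9}$$
*Here $\Omega_t$ is jointly continuous in all variables and holomorphic on $\Xi\times\Xi$. It satisfies $\Omega_0=\Omega_1=0$ and $\Omega_t(\bar M_0,\bar M_1)=\overline{\Omega_t(M_0,M_1)}$.*

*Proof.* By Lemma 7, the only geodesic from $0$ to $0$ is the constant one. The derivative of $\pi$ at this geodesic is $(M,V)\mapsto(M,M+V)$, which is invertible. So $(0,0)$ is a regular value with one preimage. By the quoted result, $\pi$ is bijective and has no critical values. Hence it is biholomorphic.

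Let $V=\dot M(0)$. Define $Y$ and $Y'$ by the linear equations
$$\dot Y=Y\Gamma(M)\dot M,\qquad\dot Y'=\dot M\Gamma(M)Y',\qquad Y(0)=I,\quad Y'(0)=I .$$
By (4), we have $\dot M=VY=Y'V$. Therefore $\ddot M=VY\Gamma(M)Y'V$, and
$$M(t)=M_0+tV+VW_tV,\qquad W_t:=\int_0^t(t-s)\,Y(s)\Gamma(M(s))Y'(s)\,ds .$$
In particular, $D=VU=U'V$, where $U=I+W_1V$ and $U'=I+VW_1$.

Suppose that $Uu=0$. Then $Du=0$, so $\operatorname{col}(u,M_0u)$ belongs to both endpoint behaviors. Lemma 7 and (2) give $Vu=0$, and hence $u=0$. Thus $U$ is invertible, and so is $U'$. From $V=DU^{-1}=U'^{-1}D$ and $U^{-1}=I-U^{-1}W_1V$ we obtain
$$V=D-DU^{-1}W_1U'^{-1}D .$$
This yields (9) with $\Omega_t=U^{-1}(W_t-tW_1)U'^{-1}$. Continuity and holomorphy follow from the construction. The conjugation property follows from uniqueness. ∎

## VII. Convexity of robust stabilization

We now return to the design problem. Formula (9) has the factor $D$ on both sides of its nonlinear term, so it respects the Youla parameterization. For $Q\in\mathcal Q_R$, define
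$$\Phi(Q):=\max_{\lambda\in\mathbb D_R}\log F(T_Q(\lambda)).$$

**Theorem 9.** *Let $T_1,T_2,T_3\in\mathcal H_R$ and $Q_0,Q_1\in\mathcal Q_R$. Put $S=Q_1-Q_0$ and*
$$Q_t:=Q_0+tS+S\,T_3\,\Omega_t(T_{Q_0},T_{Q_1})\,T_2\,S .$$
*Then the following hold:*

1. *$Q_t\in\mathcal Q_R$ for all $t\in[0,1]$, and $t\mapsto T_{Q_t}(\lambda)$ is a geodesic for each $\lambda\in\mathbb D_R$.*
2. *The function $t\mapsto\Phi(Q_t)$ is convex.*
3. *The set $\mathcal Q_R$ is contractible if it is nonempty, and every local minimizer of $\Phi$ in the norm $\|\cdot\|_R$ is a global minimizer.*

*Proof.* By Theorem 8, $Q_t$ is holomorphic near $\mathbb D_R$ and has real Taylor coefficients. Since $T_{Q_1}-T_{Q_0}=T_2ST_3$, the value $T_{Q_t}(\lambda)$ is given by (9). This proves 1). Statement 2) follows from Theorem 5, because a maximum of convex functions is convex. Finally, $Q_t$ depends continuously on $(t,Q_0)$, which gives a contraction of $\mathcal Q_R$ to $Q_1$. If $\Phi(Q_1)<\Phi(Q_0)$, then $\Phi(Q_t)<\Phi(Q_0)$ for all $t>0$, so $Q_0$ is not a local minimizer. ∎

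No rank assumptions on $T_2$ or $T_3$ were needed. The theorem carries over to continuous time by a bilinear change of variable.

## VIII. Reduction to convex programs

In this section we turn Theorem 9 into a design method. We start from a small uncertainty radius and enlarge it in steps, updating the controller by a convex program at each step. Geodesics are never computed. They serve only to prove that the method cannot stall.

**Assumption 10.** We have $0<\delta\le1$, and $T_1,T_2,T_3\in\mathcal H_{1+\delta}$ are rational. On the annulus $1\le|\lambda|\le1+\delta$, the matrix $T_2$ has full column rank and $T_3$ has full row rank.

For small $\delta$, this is the usual regularity condition of $H_\infty$ control. Define the condition number
$$\varkappa:=\frac{\max\|T_2\|\;\max\|T_3\|}{\min\sigma_{\min}(T_2)\;\min\sigma_{\min}(T_3)},$$
where the extrema are taken over the annulus.

Fix $\gamma_\star\ge3$ and put $\tau:=1/(6\gamma_\star^2)$. We call $M\in\Xi$ *admissible* if $F(M)\le1/\tau$. By (6), admissible matrices have gain at most $\bar\gamma:=27n/\tau^2$, and $\gamma(M)\le\gamma_\star$ implies $F(M)\le1/(2\tau)$.

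Admissibility means that the Hermitian forms $G_\ell:=H_0-\tau E_\ell$ with $\ell\in\mathcal L$ are nonnegative on $\mathcal C(M)$. We linearize this condition by setting
$$\Lambda(M,V):=\min\Big\{G_\ell(z)+2\operatorname{Re}G_\ell\big(z,(A(M,V)x,0,0)\big)\ \Big|\ \ell\in\mathcal L,\ z=(x,\xi,\eta)\in\mathcal C(M),\ |z|=1\Big\}.$$

**Lemma 11.** *There is a number $L=\mathrm{poly}(n,\gamma_\star)$ with $L\ge2\bar\gamma$ such that the following hold for every admissible $M$:*

1. *$\Lambda(M,\cdot)$ is concave and $L$-Lipschitz.*
2. *If $\|V\|\le1/L$ and $\Lambda(M,V)\ge L\|V\|^2$, then $M+V$ is admissible.*
3. *Let $M(t)$ be the geodesic from $M$ to a matrix of gain at most $\gamma_\star$. For $0\le t\le1/L^2$, the matrix $V=M(t)-M$ satisfies $\|V\|\le Lt$ and $\Lambda(M,V)\ge t/L-L^3t^2$.*

*Proof.* The function $\Lambda(M,\cdot)$ is a minimum of real affine functions whose slopes are bounded by (3). This gives 1).

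For $\|V\|\le1/(4\bar\gamma)$, property (G3) with $k=\left[\begin{smallmatrix}I&0\\V&I\end{smallmatrix}\right]$ gives $\gamma(M+V)\le2\bar\gamma$. Let $\mathbf A(V)$ be the generator of the geodesic from $M$ to $M+V$. By Theorem 8 and Lemma 6, it is holomorphic in $V$ and bounded by $\mathrm{poly}(n,\gamma_\star)$. It vanishes at $V=0$, and its derivative there is $A(M,\cdot)$. For $L$ large enough and $\|V\|\le1/L$, Cauchy's estimates give
$$\|e^{\mathbf A(V)}-I-A(M,V)\|\le\mathrm{poly}(n,\gamma_\star)\|V\|^2 .$$
The map $z\mapsto z':=(e^{\mathbf A(V)}x,\xi,\eta)$ is a bijection from $\mathcal C(M)$ onto $\mathcal C(M+V)$. After enlarging $L$, we have $|z'|\ge1/2$ for unit vectors $z$, and
$$\Big|\min_{\ell,\,|z|=1}G_\ell(z')-\Lambda(M,V)\Big|\le L\|V\|^2. \tag{10}$$
This proves 2).

In 3), the bound $\|V\|\le Lt$ follows from Lemma 6. Theorem 5 gives $F(M(t))\le2^{-t}/\tau$. Hence $G_\ell\ge(1-2^{-t})H_0\ge(t/2)H_0$ on $\mathcal C(M(t))$. By (5), we obtain $G_\ell(z')\ge t/(24\bar\gamma^2)$. The claim follows from (10) once $L\ge24\bar\gamma^2$. ∎

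Put $t_0:=1/(40L^4)$ and $\epsilon:=t_0/(4L^2)$. For admissible $M$, define the convex set
$$\mathcal K(M):=\{V\mid\|V\|\le2Lt_0,\ \Lambda(M,V)\ge t_0/(2L)\}.$$
Lemma 11 has the following two consequences for every $V'$ with $\|V'\|\le\epsilon$.

- **(K1)** If $V\in\mathcal K(M)$, then $M+V+V'$ is admissible. Indeed, $\|V+V'\|\le3Lt_0$ and $\Lambda(M,V+V')\ge t_0/(4L)\ge L(3Lt_0)^2$.
- **(K2)** For a geodesic as in part 3), $M(t_0)-M+V'\in\mathcal K(M)$. Indeed, its norm is at most $Lt_0+\epsilon$, and its value of $\Lambda$ is at least $(1-\frac1{40}-\frac14)t_0/L$.

We can now describe the method. Define
$$\rho_0:=\frac1{2+2\|T_1\|_{1+\delta}},\qquad\nu:=\left\lceil\frac{\log(1/\rho_0)}{\log(1+\epsilon/(2L))}\right\rceil,\qquad d:=\left\lceil\frac{4\nu}{\delta}\log\frac{16\varkappa\nu}{\delta\epsilon}\right\rceil .$$
For $0\le j\le\nu$, including half-integers, let
$$\rho_j:=\rho_0^{1-j/\nu},\qquad R_j:=1+\delta(1-j/\nu).$$
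Let $\mathcal S_j\subset\mathbb D_{R_{j+1}}$ be a grid such that every point of that disc is within $\epsilon\delta/(2\nu L)$ of a grid point.

Start with $Q^{(0)}=0$. For $j=0,\dots,\nu-1$, put $M_j:=\rho_jT_{Q^{(j)}}$. Let $Q^{(j+1)}$ be any real polynomial matrix $Q$ of degree at most $d$ that satisfies
$$\|\rho_{j+1}T_Q\|_{R_{j+1/2}}\le L,\qquad\rho_{j+1}T_Q(\lambda)-M_j(\lambda)\in\mathcal K(M_j(\lambda))\quad\text{for all }\lambda\in\mathcal S_j. \tag{11}$$
This is a convex feasibility problem in the coefficients of $Q$.

**Theorem 12.** *Let Assumption 10 hold. The numbers $\nu$ and $d$, and the sizes of the grids, are polynomial in $n$, $\gamma_\star$, $1/\delta$, $\log(2+\|T_1\|_{1+\delta})$ and $\log\varkappa$. Moreover:*

1. *If all programs (11) are feasible, then $Q^{(\nu)}$ is robustly stabilizing, and $\gamma(T_{Q^{(\nu)}}(\lambda))\le\bar\gamma$ on $\mathbb D_1$.*
2. *If some $Q^\star\in\mathcal Q_{1+\delta}$ satisfies $\gamma(T_{Q^\star}(\lambda))\le\gamma_\star$ on $\mathbb D_{1+\delta}$, then all programs (11) are feasible, whichever solutions are chosen.*

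*Proof.* The size estimates follow from the definitions. We show by induction that $M_j$ is admissible on $\mathbb D_{R_j}$, as long as the programs are feasible. For $j=0$ we have $\|M_0\|_{1+\delta}\le1/2$, so the gain is less than $3$. Suppose that (11) holds. By Cauchy's estimate, $M_{j+1}$ is $(2\nu L/\delta)$-Lipschitz on $\mathbb D_{R_{j+1}}$. Each of its values on that disc is thus within $\epsilon$ of a value on the grid, and (K1) completes the induction. Since $\rho_\nu=R_\nu=1$, this proves 1).

For 2), consider step $j$. By (G1), $\rho_jT_{Q^\star}$ has gain at most $\gamma_\star$. Apply Theorem 9 to the plant $(\rho_jT_1,\rho_jT_2,T_3)$ on $\mathbb D_{R_j}$. It gives $Q'\in\mathcal H_{R_j}$ such that $M':=\rho_jT_{Q'}$ is the point at time $t_0$ on the geodesic from $M_j$ to $\rho_jT_{Q^\star}$. Then $M'$ is admissible, and $\|M'-M_j\|_{R_j}\le Lt_0\le1$. On the circle $|\lambda|=R_j$, this implies
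$$\rho_j\|Q'-Q^{(j)}\|\le\frac1{\min\sigma_{\min}(T_2)\;\min\sigma_{\min}(T_3)} .$$

Let $Q$ be the Taylor polynomial of $Q'$ of degree $d$. Then $Q'-Q$ is the tail of the Taylor series of $Q'-Q^{(j)}$. Put $q=R_{j+1/2}/R_j$, so that $q\le1-\delta/(4\nu)$. Cauchy's estimates and the maximum principle give
$$\|\rho_{j+1}T_2(Q-Q')T_3\|_{R_{j+1/2}}\le\frac{2\varkappa\,q^{d+1}}{1-q}\le\frac\epsilon2 .$$
In addition, $\|(\rho_{j+1}/\rho_j-1)M'\|_{R_j}\le\epsilon\bar\gamma/(2L)\le\epsilon/2$. Adding these estimates yields $\|\rho_{j+1}T_Q-M'\|_{R_{j+1/2}}\le\epsilon$. The first constraint in (11) now follows from $\bar\gamma+\epsilon\le L$, and the second from (K2). ∎

If the closed loop is strictly proper, the gain bound in 2) can be dropped. This is the case, for instance, when the uncertainty perturbs only the state matrix.

**Corollary 13.** *Let Assumption 10 hold, with $T_1,T_2,T_3\in\mathcal H_{1+2\delta}$ and $T_Q(0)=0$ for all $Q$. Take $\gamma_\star=105(5/\delta)^{16}$. Then the method either returns a robustly stabilizing controller, or meets an infeasible program. In the second case $\mathcal Q_{1+2\delta}$ is empty. The number of programs and their sizes are polynomial in the dimensions of the plant, $1/\delta$, $\log(2+\|T_1\|_{1+\delta})$ and $\log\varkappa$.*

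*Proof.* Let $Q^\star\in\mathcal Q_{1+2\delta}$, $T=T_{Q^\star}$ and $\beta=5/\delta$. By Theorem 12, it suffices to show that $\gamma(T(\lambda))\le105\beta^{16}$ on $\mathbb D_{1+\delta}$. In (1), we may compose $\Delta$ with the orthogonal projector onto the span of $\operatorname{Re}x_2$ and $\operatorname{Im}x_2$. So we only need to consider $\Delta$ of rank at most two.

The eigenvalues of $I-\Delta T$ avoid $(-\infty,0]$, and at most two of them differ from $1$. Hence $g=\operatorname{tr}\operatorname{Log}(I-\Delta T)$ is holomorphic on $\mathbb D_{1+2\delta}$, with $g(0)=0$ and $|\operatorname{Im}g|<2\pi$. The function $w\mapsto4\log\frac{1+w}{1-w}$ maps the open unit disc conformally onto this strip. The Schwarz lemma therefore gives
$$\beta^{-4}\le|\det(I-\Delta T)|\le\beta^4\quad\text{on }\mathbb D_{1+\delta}.$$
Taking $\Delta=ab^\top$ with real unit vectors $a,b$, we find $|b^\top Ta|\le2\beta^4$. Thus $\|T\|\le4\beta^4$.

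Now write $\Delta=\Delta_1\Delta_2$, with contractive factors and inner dimension two. The inverse of a $2\times2$ matrix has norm equal to the norm of the matrix divided by the modulus of its determinant. So $\|(I_2-\Delta_2T\Delta_1)^{-1}\|\le5\beta^8$. The identity
$$(I-\Delta T)^{-1}=I+\Delta_1(I_2-\Delta_2T\Delta_1)^{-1}\Delta_2T$$
then gives $\|(I-\Delta T)^{-1}\|\le21\beta^{12}$. Multiplying by $\|\operatorname{col}(I,T)\|\le5\beta^4$ proves the claim. ∎

**Remark 14.** Every element of $\mathcal Q_1$ belongs to $\mathcal Q_{1+2\delta}$ for small $\delta$. Hence, for a regular plant with strictly proper closed loops, running the method with $\delta\to0$ produces a controller if and only if robust stabilization is possible.

**Remark 15.** Each constraint in (11) can be tested efficiently. The first is a linear matrix inequality by the bounded real lemma. For the others, evaluating $\Lambda$ requires $2pr$ quadratic programs, each with three quadratic equality constraints, and a minimizer supplies a separating hyperplane. Quadratic programs with a fixed number of constraints, one of them strictly convex, can be solved to tolerance $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$ [22]. We have not carried out a rounding analysis of the whole iteration. The exponents in Theorem 12 are large, and we make no claim of practical efficiency.

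## IX. Example

We illustrate Theorem 9 on a multivariable problem that it solves in closed form. Consider
$$s(t+1)=\Delta Cs(t)+u(t),\qquad C=\operatorname{diag}(c_1,\dots,c_p),\qquad c_1\ge\dots\ge c_p>0,$$
where $p\ge2$ and the state $s$ is measured. Here $T_Q=\lambda C+\lambda^2CQ$. An $H_\infty$ design succeeds if and only if $c_1<1$. We will show that robust stabilization is possible if and only if
$$c_1+c_2<2 .$$

First let $M=\operatorname{diag}(\tanh\zeta_j)$, with $\theta_j=\operatorname{Im}\zeta_j\in(-\pi/2,\pi/2)$. In suitable coordinates $a$ on $\mathcal V(M)$, we have $B=\sum a_j^2$ and $H=\sum h_j|a_j|^2$, where $h_j=\cos2\theta_j>-1$. Condition 2) of Lemma 1 holds if and only if $h_i+h_j>0$ for all $i\ne j$. For necessity, take $a_i=1$, $a_j=\sqrt{-1}$ and all other coordinates zero. For sufficiency, suppose that some $h_i\le0$. Then $H+|B|\ge\sum_{j\ne i}(h_i+h_j)|a_j|^2$, and $H+|B|=(1+h_i)|a_i|^2$ if only $a_i$ is nonzero. Thus
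$$M\in\Xi\iff|\theta_i|+|\theta_j|<\pi/2\quad\text{for all }i\ne j. \tag{12}$$

If $c:=(c_1+c_2)/2<1$, choose
$$\zeta_j(\lambda)=\frac{c_j}{c_1+c_2}\log\frac{1+c\lambda}{1-c\lambda}.$$
These functions satisfy (12) on $\mathbb D_1$, and $\operatorname{diag}(\tanh\zeta_j)=\lambda C+O(\lambda^2)$. So $\mathcal Q_1$ is nonempty.

Conversely, let $T=T_Q$ with $Q\in\mathcal Q_1$, and let $\Sigma$ be a diagonal matrix with entries $\pm1$. The map $T\mapsto\Sigma T\Sigma$ preserves $\Xi$, geodesics and the set of achievable closed loops. By Theorem 9, the geodesic midpoint of $T$ and $\Sigma T\Sigma$ is achievable and robustly stable. By uniqueness of geodesics, this midpoint is invariant under $\Sigma$ and retains any such invariance that $T$ had. After $p$ steps, we may therefore assume that $T$ is diagonal.

Its entries avoid the two rays of Section II, so we can write $T=\operatorname{diag}(\tanh\zeta_j)$ with holomorphic $\zeta_j$. By (12), $\zeta_1+\zeta_2$ maps a neighborhood of $\mathbb D_1$ into the strip $|\operatorname{Im}\zeta|<\pi/2$. It vanishes at $0$, where its derivative is $c_1+c_2$. The Schwarz lemma gives $c_1+c_2<2$.

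The supremal real stability radius of this plant is therefore $2/(c_1+c_2)$, whereas an $H_\infty$ design certifies only $1/c_1$.

## X. Conclusion

We have studied robust stabilization against a real matrix of arbitrary size and bounded norm. Projecting the QMI of the uncertainty onto the closed loop behavior gave an exact test in terms of a Hermitian form and a bilinear form. The bilinear form defines geodesics, and a multiplier argument showed that a measure of robustness is convex along them. These geodesics are holomorphic in their endpoints and preserve the Youla parameterization, so the set of robustly stabilizing controllers is geodesically convex. This led to a global design method that uses polynomially many convex programs, and to a closed-form solution of a multivariable example. Sharper complexity bounds, and an extension to robust performance, remain open.

## References

[1] H. J. van Waarde, J. Eising, M. K. Camlibel and H. L. Trentelman, "A behavioral approach to data-driven control with noisy input-output data," arXiv preprint, 2022.

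[2] D. Hinrichsen and A. J. Pritchard, "Real and complex stability radii: a survey," in *Control of Uncertain Systems*, 1990.

[3] L. Qiu, B. Bernhardsson, A. Rantzer, E. J. Davison, P. M. Young and J. C. Doyle, "A formula for computation of the real stability radius," *Automatica*, vol. 31, 1995.

[4] K. Zhou, J. C. Doyle and K. Glover, *Robust and Optimal Control*. Prentice Hall, 1996.

[5] P. P. Khargonekar, I. R. Petersen and K. Zhou, "Robust stabilization of uncertain linear systems: quadratic stabilizability and $H_\infty$ control theory," *IEEE Trans. Autom. Control*, vol. 35, 1990.

[6] A. Tannenbaum, "Feedback stabilization of linear dynamical plants with uncertainty in the gain factor," *Int. J. Control*, vol. 32, 1980.

[7] A. Rantzer and A. Megretski, "A convex parameterization of robustly stabilizing controllers," *IEEE Trans. Autom. Control*, vol. 39, 1994.

[8] P. M. Young, "Controller design with real parametric uncertainty," Caltech Tech. Memo. CIT-CDS 93-016, 1993.

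[9] G. J. Balas, R. Lind and A. Packard, "Optimally scaled $H_\infty$ full information control synthesis with real uncertainty," *J. Guid. Control Dyn.*, vol. 19, 1996.

[10] P. Apkarian, M. N. Dao and D. Noll, "Parametric robust structured control design," *IEEE Trans. Autom. Control*, vol. 60, 2015.

[11] B. Hu and Y. Zheng, "Connectivity of the feasible and sublevel sets of dynamic output feedback control with robustness constraints," arXiv:2203.11177, 2022.

[12] M. Wakaiki, "Data-driven stabilization of continuous-time systems with noisy input-output data," arXiv:2602.02992, 2026.

[13] H. Huang, M. K. Camlibel and H. J. van Waarde, "A new noise model for data-driven control: generalized Frobenius norm bounds," arXiv:2606.28557, 2026.

[14] R. D. Braatz, P. M. Young, J. C. Doyle and M. Morari, "Computational complexity of $\mu$ calculation," *IEEE Trans. Autom. Control*, vol. 39, 1994.

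[15] J. Löfberg, "Static output-feedback stabilization is NP-hard," arXiv:2609.16886, 2026.

[16] A. A. Ahmadi, A. Chaudhry, I. Narang and Y. Tang, "Complexity of output feedback stabilization," arXiv:2609.20636, 2026.

[17] B. Bernhardsson, A. Rantzer and L. Qiu, "Real perturbation values and real quadratic forms in a complex vector space," *Linear Algebra Appl.*, vol. 270, 1998.

[18] D. N. Akhiezer and S. G. Gindikin, "On Stein extensions of real symmetric spaces," *Math. Ann.*, vol. 286, 1990.

[19] D. Burns, S. Halverscheid and R. Hind, "The geometry of Grauert tubes and complexification of symmetric spaces," *Duke Math. J.*, vol. 118, 2003.

[20] R. G. Douglas, "On majorization, factorization, and range inclusion of operators on Hilbert space," *Proc. Amer. Math. Soc.*, vol. 17, 1966.

[21] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*. Springer, 1980.

[22] D. Bienstock, "A note on polynomial solvability of the CDT problem," *SIAM J. Optim.*, vol. 26, 2016.
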